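\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\it Proof.\ }}
\newcommand{\eproof}{\hfill$\square$\medskip}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\cum}{{\rm cum}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rema}[theorem]{Remark}
\newenvironment{rem}{\begin{rema}\rm}{\end{rema}}
\numberwithin{equation}{section}

\begin{document}
\title{A SHORT PROOF OF THE HIGH FREQUENCY CENTRAL LIMIT THEOREM FOR
WAVELET SKEWNESS AND KURTOSIS ON THE TORUS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Running title} Wavelet Statistics and White Noise.

\begin{abstract}
\noindent We give a short proof of the theorem of Baldi, Kerkyacharian,
Marinucci and Picard on the joint asymptotic normality, with convergence of
all mixed moments, of the skewness and kurtosis of the wavelet coefficients
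of a stationary Gaussian field on the torus. The cumulants of these
statistics increase with the spectrum of the coefficients, so they are
dominated by the cumulants of sums of independent variables. The studentized
version of the theorem is also derived.
\end{abstract}

\section{Introduction}\label{intro}

When a random field lives on a compact space and only one realization is
available, additional information can come only from finer scales. The
Cosmic Microwave Background is the standard example, and whether it is
Gaussian is one of the standard questions. A natural test computes the
wavelet coefficients of the field at a given scale and examines their third
and fourth sample moments. To calibrate it, one needs the law of these
statistics as the frequency grows.

For needlets on the torus this law was found by Baldi, Kerkyacharian,
Marinucci and Picard \cite{torus}. Their Theorem 5.1 states that the
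normalized skewness and kurtosis converge, together with all their mixed
moments, to a pair of independent standard Gaussian variables. The proof
expands the moments into diagrams, isolates the paired ones, and controls the
others through repeated Cauchy--Schwarz inequalities and estimates on
Dirichlet kernels. It is written out for the skewness.

Other methods have since been applied to needlets on the sphere. In
\cite{sphere} the same authors work with cumulants and delete edges from each
diagram until it can be summed. This relies on the spatial decay of the
correlations, and hence on a smoothness condition on the power spectrum,
which the theorem on the torus does not require. Lan and Marinucci \cite{LM}
and Cammarota and Marinucci \cite{CM} use the fourth moment theorem \cite{NP}
and its Stein--Malliavin form. With these tools only the fourth cumulant has
to be estimated, at the price of invoking the limit theory of Wiener chaos.

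The proof given here rests on one observation. At a fixed scale the $N$
coefficients form a stationary Gaussian vector on the cyclic group of order
$N$, with a spectrum bounded by a constant $K$. Every joint cumulant of their
power sums is a polynomial in this spectrum \emph{with nonnegative
coefficients}. It can therefore only grow if the spectrum is replaced by the
constant $K$. But a constant spectrum means independent variables, and then
the cumulant is $N$ times a constant. This handles both statistics and all
orders at once. No individual diagram has to be estimated or classified, and
the only results we borrow are Wick's formula and the method of moments.

The ingredients are classical. The use of diagrams for limit theorems of this
kind is familiar from Breuer and Major \cite{BM}. The closest method is that
of Avram and Brown \cite{AB} and Avram and Fox \cite{AF}, surveyed in
\cite{ALS}. They write each connected diagram in the frequency domain and
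bound it by a H\"older-type inequality attached to its graph. We keep the
passage to frequencies, which also appears in \cite{torus}, and replace the
graph inequality by positivity. Comparing two sums through the positivity of
their expansions is the device behind the majorant property of Hardy and
Littlewood for even exponents \cite{HL}. Our contribution is to apply it to
the whole cumulant, with white noise as the majorant.

We recall the needlets in \S\ref{need} and describe the field and its
coefficients in \S\ref{assu}. The variances of the two statistics are
computed in \S\ref{asym}. The comparison with white noise and the Central
Limit Theorem are in \S\ref{tcl}, and \S\ref{stud} deals with estimated
variances. Statements of \cite{torus} are quoted from the preprint version.
The letter $c$ stands for constants that do not depend on $N$.

\section{Needlets on the torus}\label{need}

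We use the construction of Narcowich, Petrushev and Ward \cite{NPW}, in the
form given in \cite{torus}. Fix an even $C^\infty$ function
$\phi:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$
outside $(-1,1)$, and define $a\ge0$ by
\[
a^2(\xi)=\phi(\xi/2)-\phi(\xi).
\]
The window $a$ is even and continuous, $a\le a(1)=1$, and $a(\xi)=0$ unless
$\frac12<|\xi|<2$. If $\xi_0\in(\frac12,1)$ is a point where
$\phi(\xi_0)=\frac12$, then $a^2(\xi_0)=a^2(2\xi_0)=\frac12$. By continuity,
\begin{equation}\label{J}
J:=\int_{\mathbb R^2}a^2(s)\,a^2(t)\,a^2(s+t)\,ds\,dt>0 .
\end{equation}
For $N=2^{j+2}$, $j\ge0$, put $\tau=2\pi/N$ and
$I_N=\{l\in\mathbb Z:-N/2<l\le N/2\}$. The needlets at this scale are
\[
\psi_{Nk}(\vartheta)=\frac1{\sqrt N}\sum_{l\in I_N}a(\tfrac{4l}N)\,
e^{il(\vartheta-k\tau)},\qquad k=1,\dots,N .
\]
We shall use several times that, for every integer $n$,
\begin{equation}\label{orth}
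\sum_{k=1}^Ne^{in\tau k}=
\begin{cases}N&\text{if $N$ divides $n$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{The model and its wavelet coefficients}\label{assu}

\subsection{Assumptions}

Let $X(\vartheta)=\sum_{l\ne0}w_le^{il\vartheta}$ be a real, centered,
stationary field on the torus. Thus $w_{-l}=\overline{w_l}$ and
$E[w_l\overline{w_m}]=C_l\delta_{lm}$, with $C_{-l}=C_l$. We set $w_0=C_0=0$.
\medskip

\noindent\textbf{Assumption A1} There are $\alpha>1$ and $0<c_1\le c_2$ such
that $c_1l^{-\alpha}\le C_l\le c_2l^{-\alpha}$ for all $l\ge1$.
\medskip

\noindent\textbf{Assumption B} The variables $X(\vartheta)$ are jointly
Gaussian.
\medskip

\noindent These are the hypotheses of \cite[Theorem 5.1]{torus}, except that
we have dropped from A1 a regularity requirement on $l^\alpha C_l$. They are
in force throughout.

\subsection{The spectrum of the coefficients}

The wavelet coefficients
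\[
\beta_{Nk}:=\frac1{2\pi}\int_{-\pi}^\pi X(\vartheta)\psi_{Nk}(\vartheta)\,
d\vartheta=\frac1{\sqrt N}\sum_{l\in I_N}a(\tfrac{4l}N)\,w_l\,e^{il\tau k}
\]
are real, centered and jointly Gaussian, with common variance
\[
\sigma_N^2=\frac1N\sum_{l\in I_N}C_l\,a^2(\tfrac{4l}N).
\]
Let $\widehat\beta_{Nk}=\beta_{Nk}/\sigma_N$ and
$f_l=C_l\,a^2(\frac{4l}N)/\sigma_N^2$. Then
$E[\widehat\beta_{Nk}\widehat\beta_{Nk'}]=\rho(k-k')$, where
\begin{equation}\label{rho}
\rho(k)=\frac1N\sum_{l\in I_N}f_l\,e^{il\tau k}.
\end{equation}
Both $f_l$ and $\rho$ depend on $N$. Assumption A1 enters only through the
next lemma.

\begin{lemma}\label{spec}
There is a constant $K$ such that, for all $N$ and all $l\in I_N$,
\[
K^{-1}a^2(\tfrac{4l}N)\le f_l\le K .
\]
\end{lemma}
\proof We may assume $N/8<|l|<N/2$, since otherwise $f_l=a(\frac{4l}N)=0$. In
this band the ratio of any two values of the power spectrum is at most
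$B=4^\alpha c_2/c_1$. The Riemann sums $\frac1N\sum_ma^2(\frac{4m}N)$ lie in
$(0,1]$ and tend to $\frac14\int a^2>0$, so their infimum $A$ is positive.
Hence $A/B\le\sigma_N^2/C_l\le B$, and we can take $K=B/A$.\eproof

\section{Variances of the wavelet statistics}\label{asym}

The skewness and kurtosis statistics are the centered variables
\[
S_N=\frac1{\sqrt N}\sum_{k=1}^N\widehat\beta_{Nk}^{\,3},\qquad
U_N=\frac1{\sqrt N}\sum_{k=1}^N\big(\widehat\beta_{Nk}^{\,4}-3\big).
\]
Changing $X$ into $-X$ shows that $E[S_NU_N]=0$. To compute their variances,
let $L_q$ be the set of $\mathbf l=(l_1,\dots,l_q)\in I_N^q$ whose sum is
divisible by $N$. By (\ref{rho}) and (\ref{orth}),
\begin{equation}\label{V}
V_q:=\sum_{k=1}^N\rho(k)^q=N^{1-q}\sum_{\mathbf l\in L_q}f_{l_1}\cdots f_{l_q}.
\end{equation}
In particular $V_1=f_0=0$. Two jointly Gaussian standard variables $G,G'$
with correlation $r$ satisfy $\Cov(G^3,G'^3)=9r+6r^3$ and
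$\Cov(G^4,G'^4)=72r^2+24r^4$. Therefore
\begin{equation}\label{var}
\sigma_{S_N}^2:=E[S_N^2]=6V_3,\qquad
\sigma_{U_N}^2:=E[U_N^2]=72V_2+24V_4 .
\end{equation}

\begin{lemma}\label{low}
We have $\sigma_{U_N}^2\ge96$ and $\liminf_{N\to\infty}\sigma_{S_N}^2>0$.
\end{lemma}
\proof The term $k=N$ in (\ref{V}) gives $V_2,V_4\ge1$. For $V_3$, keep only
the triples with $l_1+l_2+l_3=0$. By Lemma \ref{spec},
\[
V_3\ge\frac1{K^3N^2}\sum_{l,m\in\mathbb Z}a^2(\tfrac{4l}N)\,a^2(\tfrac{4m}N)\,
a^2(\tfrac{4(l+m)}N).
\]
The right-hand side tends to $J/(16K^3)$, which is positive by
(\ref{J}).\eproof

\section{The Central Limit Theorem}\label{tcl}

We first recall some standard facts on cumulants (see \cite{PT}, e.g.). They
are determined recursively by
\begin{equation}\label{mc}
E[\zeta_1\cdots\zeta_p]=\sum_{\mathcal P}\ \prod_{b\in\mathcal P}
\cum(\zeta_u,\ u\in b),
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,p\}$. Cumulants are
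multilinear and add up over independent random vectors. Those of order at
least $2$ are unchanged when constants are added to the variables.

Given positive integers $q_1,\dots,q_p$, consider a table whose $u$-th row
has $q_u$ entries. A \emph{diagram} $\gamma$ is a partition of the entries
into pairs, called edges. We write $u(e)\le v(e)$ for the rows joined by the
edge $e$. The diagram is \emph{connected} if the resulting graph on the rows
is connected. For a centered Gaussian vector $(G_1,\dots,G_p)$, Wick's
formula states that
\[
E[G_1^{q_1}\cdots G_p^{q_p}]=\sum_\gamma\prod_{e\in\gamma}E[G_{u(e)}G_{v(e)}].
\]
A diagram is the same thing as a partition of the rows together with a
connected diagram on each block. The sums over connected diagrams thus obey
the recursion (\ref{mc}), whence
\begin{equation}\label{diag}
\cum(G_1^{q_1},\dots,G_p^{q_p})=\sum_{\gamma\ {\rm connected}}\
\prod_{e\in\gamma}E[G_{u(e)}G_{v(e)}].
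\end{equation}
All that we shall need from (\ref{diag}) is that its right-hand side is a sum
of products of covariances, with no minus signs.

\begin{theorem}[{\cite[Theorem 5.1]{torus}}]\label{TLC}
Suppose that A1 and B hold. For all integers $p_1,p_2\ge0$,
\[
\lim_{N\to\infty}E\Big[\Big(\frac{S_N}{\sigma_{S_N}}\Big)^{p_1}
\Big(\frac{U_N}{\sigma_{U_N}}\Big)^{p_2}\Big]=
\begin{cases}(p_1-1)!!\,(p_2-1)!!&\text{if $p_1$ and $p_2$ are even,}\\
0&\text{otherwise,}\end{cases}
\]
where $(-1)!!=1$. Moreover $(S_N/\sigma_{S_N},U_N/\sigma_{U_N})$ converges in
distribution to $N(0,I_2)$.
\end{theorem}

The theorem follows from a comparison with white noise.

\begin{lemma}\label{comp}
Let $(Y_1,\dots,Y_N)$ be a real centered Gaussian vector with
$E[Y_kY_{k'}]=\rho(k-k')$, where $\rho$ has the form {\rm(\ref{rho})} for
some numbers $0\le f_l\le K$. Put $T_q=\sum_{k=1}^NY_k^q$, and let $Z$ have
law $N(0,K)$. Then, for all positive integers $q_1,\dots,q_p$,
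\[
0\le\cum(T_{q_1},\dots,T_{q_p})\le N\,\cum(Z^{q_1},\dots,Z^{q_p}).
\]
\end{lemma}
\proof By multilinearity and (\ref{diag}),
\[
\cum(T_{q_1},\dots,T_{q_p})=\sum_{\gamma\ {\rm connected}}\
\sum_{k_1,\dots,k_p=1}^N\ \prod_{e\in\gamma}\rho(k_{u(e)}-k_{v(e)}).
\]
Expand each factor by (\ref{rho}), using a frequency $l_e\in I_N$ for the
edge $e$. The sums over $k_1,\dots,k_p$ separate, and the expression becomes
\[
\sum_{\gamma\ {\rm connected}}\ \sum_{(l_e)}\
\prod_{e\in\gamma}\frac{f_{l_e}}N\
\prod_{u=1}^p\Big(\sum_{k=1}^Ne^{in_u\tau k}\Big),\qquad
n_u=\sum_{e:\,u(e)=u}l_e-\sum_{e:\,v(e)=u}l_e .
\]
By (\ref{orth}), each sum in parentheses is $N$ or $0$. So the cumulant is a
polynomial in $(f_l)_{l\in I_N}$ with nonnegative coefficients, which depend
only on $N$ and $q_1,\dots,q_p$. It is therefore nonnegative, and at most its
value when $f_l=K$ for all $l\in I_N$.

For that constant spectrum, (\ref{orth}) shows that the covariance matrix is
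$K$ times the identity. The $Y_k$ are then independent copies of $Z$, and by
additivity the cumulant equals $N\,\cum(Z^{q_1},\dots,Z^{q_p})$.\eproof

\noindent{\it Proof of Theorem \ref{TLC}.} By Lemma \ref{spec}, Lemma
\ref{comp} applies to $Y_k=\widehat\beta_{Nk}$ with $K$ independent of $N$.
Since $S_N=N^{-1/2}T_3$ and $U_N=N^{-1/2}T_4-3\sqrt N$, every joint cumulant
of $(S_N,U_N)$ of order $p\ge3$ is $O(N^{1-p/2})$. By Lemma \ref{low} the
same is true of $(S_N/\sigma_{S_N},U_N/\sigma_{U_N})$, and this vector has
mean zero and identity covariance. Hence all its cumulants converge to those
of $N(0,I_2)$, and by (\ref{mc}) so do all its mixed moments. Convergence in
distribution follows because the Gaussian law is determined by its
moments.\eproof

\begin{rem}
We have corrected two misprints in \cite{torus}. The limit of the moments is
printed there as $(2p_1-1)!!\,(2p_2-1)!!$, although it must be $1$ for
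$p_1=2$, $p_2=0$. Also, the factor $48\pi$ in the definition of
$\sigma_{2U_N}^2$ should be $2\pi$, as in the computation that follows it.
With this reading the variances in \cite{torus} coincide with (\ref{var}).
\end{rem}

\begin{rem}
The proof gives the rate $O(N^{-1/2})$ for each mixed moment. By
multilinearity, it also bounds the cumulant of order $p\ge3$ of
$N^{-1/2}\sum_kP(\widehat\beta_{Nk})$ by $cN^{1-p/2}$ for any fixed
polynomial $P$. The upper bound in Lemma \ref{comp} is sharp, since white
noise attains it.
\end{rem}

\section{Studentized statistics}\label{stud}

We finally recover the version of Theorem \ref{TLC} in which $\sigma_{S_N}$
and $\sigma_{U_N}$ are estimated. The variables $\eta_l=|w_l|^2/C_l$,
$l\ge1$, are independent and exponential with mean one, and
$\eta_{-l}=\eta_l$. From now on we omit the zero frequency, which contributes
nothing to the sums. For $\mathbf l\in L_q$ let
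$\delta_{\mathbf l}=E[\eta_{l_1}\cdots\eta_{l_q}]\ge1$. This is the product
of the factorials of the multiplicities among $|l_1|,\dots,|l_q|$, so it does
not involve the power spectrum. The estimators of \cite{torus} can be written
as
\[
\widehat\sigma_{S_N}^2=6\widehat V_3,\qquad
\widehat\sigma_{U_N}^2=72\widehat V_2+24\widehat V_4,
\]
where
\[
\widehat V_q=\frac{N^{1-q}}{\widehat\sigma_N^{2q}}\sum_{\mathbf l\in L_q}
\frac1{\delta_{\mathbf l}}\prod_{i=1}^q|w_{l_i}|^2a^2(\tfrac{4l_i}N),\qquad
\widehat\sigma_N^2=\frac1N\sum_{l\in I_N}|w_l|^2a^2(\tfrac{4l}N).
\]

\begin{lemma}\label{est}
For each $q\ge2$, $\widehat V_q-V_q\to0$ in probability.
\end{lemma}
\proof The ratio
$R=\widehat\sigma_N^2/\sigma_N^2=\frac2N\sum_{0<l<N/2}f_l\eta_l$ has mean $1$
and variance at most $2K^2/N$, so $R\to1$ in probability. Next,
\[
R^q\,\widehat V_q=N^{1-q}\sum_{\mathbf l\in L_q}\frac1{\delta_{\mathbf l}}
\prod_{i=1}^qf_{l_i}\eta_{l_i}
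\]
has mean $V_q$ by (\ref{V}). The sum has at most $N^{q-1}$ terms, each with
second moment at most $K^{2q}(2q)!$ by H\"older's inequality. The terms
indexed by $\mathbf l$ and $\mathbf l'$ are independent unless $l'_j=\pm l_i$
for some $i,j$. For a given $\mathbf l$, this happens for at most
$2q^2N^{q-2}$ elements $\mathbf l'$ of $L_q$. Thus
\[
\Var(R^q\,\widehat V_q)\le c\,N^{2-2q}N^{q-1}N^{q-2}=c/N .
\]
Since $0\le V_q\le K^q$ and $R\to1$, the result follows.\eproof

\begin{theorem}[{\cite[Theorem 6.4]{torus}}]
Suppose that A1 and B hold. Then
$(S_N/\widehat\sigma_{S_N},U_N/\widehat\sigma_{U_N})$ converges in
distribution to $N(0,I_2)$.
\end{theorem}
\proof By Lemmas \ref{low} and \ref{est}, the ratios
$\widehat\sigma_{S_N}/\sigma_{S_N}$ and $\widehat\sigma_{U_N}/\sigma_{U_N}$
tend to $1$ in probability. Theorem \ref{TLC} and Slutsky's lemma complete
the proof.\eproof

\end{document}
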